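\documentclass[a4paper,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[noend]{algpseudocode}

\newcommand{\Proba}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\Exp}[1]{\mathbb{E}\left[#1\right]}
\spnewtheorem*{remark*}{Remark}{\bfseries}{\itshape}

\title{Graph Reconstruction via Distance Oracles:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Mathieu and Zhou proved that a hidden connected graph with $n$ vertices and maximum degree $\Delta$ can be reconstructed from $O(\Delta^4 n^{3/2}\log^2 n\log\log n)$ distance queries.
We give a short, self-contained proof, which also lowers the bound to $O(\Delta\, n^{3/2}\log n)$.
It uses a symmetry argument, union bounds and the triangle inequality.
\end{abstract}

\section{Introduction}

It is often easier to measure the delay between two nodes of a network than to see its links.
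How many such measurements does it take to recover all the links?
Mathieu and Zhou~\cite{MZ13} gave the first subquadratic answer for networks of bounded degree.
Most of the work in their proof goes into choosing a good set of reference nodes.
We show that this choice can be made, and analyzed, in a few lines.

\paragraph{The problem.}
Let $G=(V,E)$ be a connected, undirected, unweighted graph with $n\geq 2$ vertices and maximum degree at most $\Delta$, and let $\delta$ denote distance in $G$.
An algorithm knows $V$, and learns $\delta(u,v)$ by calling \textsc{Query}$(u,v)$.
It must output $E$, which determines $\delta$.
Its \emph{query complexity} is the expected number of calls that it makes on the worst input.

\paragraph{Related work.}
With no bound on the degree, $\Omega(n^2)$ queries are necessary~\cite{RS07}.
With constant degree, $\Omega(n\log n)$ are necessary, already for trees~\cite{BG23}.

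The main theorem of Mathieu and Zhou~\cite[Theorem~1]{MZ13} is the upper bound $O(\Delta^4 n^{3/2}\log^2 n\log\log n)$; see also the journal version with Kannan~\cite{KMZ18}.
Their algorithm covers the edges by overlapping Voronoi cells and searches each cell exhaustively.
To keep the cells small, it simulates a center selection procedure of Thorup and Zwick~\cite{TZ01}, replacing exact cluster sizes by statistical estimates.
The analysis shows by Chernoff bounds that the estimates are accurate, and then appeals to the proof of~\cite[Theorem~3.1]{TZ01}.
This is the simplest earlier proof of the theorem that we know.

Mathieu and Zhou later studied a simpler algorithm with uniformly random centers~\cite{MZ21}, but the bound they obtain for it on all bounded degree graphs is $\tilde O(n^{5/3})$.
Recently, Buraczewski and Gawrychowski~\cite{BG26} reached $n^{4/3}(\Delta\log n)^{O(\log\log n)}$ queries, which for constant $\Delta$ is better than the bound proved here.
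Their algorithm is a recursive and considerably longer extension of the method above, and it retains the estimates.

\paragraph{Our results.}
In Section~\ref{sec:bounded}, we prove the theorem of Mathieu and Zhou with the bound $O(\Delta\, n^{3/2}\log n)$.
The proof relies on no earlier result.

The new step is to select the centers without estimating anything.
In each round, we draw $2s$ centers among the remaining candidates and $s$ test vertices among all vertices.
A candidate stays if and only if it is closer to some test vertex than every center is.
By symmetry, at most half of the candidates stay on average.
A candidate that is closer to many vertices is unlikely to leave, since one of them will be tested.
These two observations replace the estimator, its thresholds, both Chernoff bounds and the appeal to the theorem of Thorup and Zwick.

The other ingredients come from earlier work.
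Clusters, and the idea of drawing centers repeatedly from a shrinking set of candidates, are from~\cite{TZ01}.
Our symmetry argument is a form of the usual bound on the expected size of a bunch~\cite{TZ05}.
Sampling clusters through the oracle, and moving two steps away from a center to relate cells to clusters, are from~\cite{MZ13}.
We use the latter idea in the form given in the overview of~\cite{BG26}.
Our second phase is that of the algorithm in~\cite{MZ21}.

\paragraph{Other models.}
When the oracle returns a shortest path rather than its length, $n^{1+o(1)}$ queries suffice for constant degree~\cite{KMZ18}.
When it only tells whether a vertex lies on a shortest path between two others, $\tilde O(n^{3/2})$ queries suffice~\cite{ABRS16}.

\section{Degree Bounded Graphs}
\label{sec:bounded}

\begin{theorem}\label{thm:main}
There is a randomized algorithm that always outputs $E$ and has query complexity $O(\Delta\, n^{3/2}\log n)$.
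If $\Delta$ is not given to the algorithm, the same holds with query complexity $O(\Delta^2 n^{3/2}\log n)$.
\end{theorem}

Both bounds imply Theorem~1 of~\cite{MZ13}, for every value of $\Delta$.

For a nonempty set $A\subseteq V$ of \emph{centers}, write $\delta(A,v)=\min_{a\in A}\delta(a,v)$.
As in~\cite{TZ01}, the \emph{cluster} of a vertex $w$ is
\[
C_w^A=\{v\in V \mid \delta(w,v)<\delta(A,v)\}.
\]
Adding centers can only shrink a cluster, and the cluster of a center is empty.

The algorithm has a positive integer parameter $s$ and two phases.
The first, \textsc{Sieve-Centers}, finds a set $A$ for which all clusters are likely to be small.
The second, \textsc{Check-Pairs}, queries the pairs that the distances to the centers do not rule out as edges.
All random draws are uniform and independent, with replacement, and \textsc{Query}$(S,V)$ stands for querying all pairs in $S\times V$.

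\medskip
\noindent\textsc{Sieve-Centers}$(V,s)$
\begin{algorithmic}[1]
\State $A\gets\emptyset$,\quad $W\gets V$
\While{$W\neq\emptyset$}
  \State $A'\gets$ $2s$ random draws from $W$
  \State $X\gets$ $s$ random draws from $V$
  \State \textsc{Query}$(A'\cup X,V)$
  \State $A\gets A\cup A'$
  \State $W\gets\{w\in W\mid \delta(w,x)<\delta(A,x)\text{ for some }x\in X\}$
\EndWhile
\State \Return $A$
\end{algorithmic}

\medskip
\noindent\textsc{Check-Pairs}$(V,A)$
\begin{algorithmic}[1]
\State $P\gets$ the pairs $\{u,v\}$, $u\neq v$, with $|\delta(a,u)-\delta(a,v)|\leq 1$ for all $a\in A$
\State \textsc{Query}$(u,v)$ for each $\{u,v\}\in P$
\State \Return $\{\{u,v\}\in P\mid \delta(u,v)=1\}$
\end{algorithmic}
\medskip

The queries in line~5 supply every distance needed to update $W$ and to form $P$.
We call an iteration of the loop a \emph{round}.
Each new center leaves $W$ in the round in which it is drawn, so there are at most $n$ rounds.

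Put $K=2(n/s)\ln n$.
We prove one lemma for each phase, and then add up the costs.

\begin{lemma}\label{lem:centers}
\textsc{Sieve-Centers}$(V,s)$ makes $O(sn\log n)$ queries in expectation.
With probability at least $1-2/n$, its output $A$ satisfies $|C_w^A|\leq K$ for all $w\in V$.
\end{lemma}

\begin{remark*}
In~\cite{MZ13}, the test applied to $w$ must be reliable in both directions: it has to keep $w$ when $|C_w^A|>6n/s$, and to discard $w$ when $|C_w^A|<4n/s$ so that the analysis of~\cite{TZ01} applies.
Our test only asks whether $C_w^A$ meets $X$, and it may well keep a vertex with a small cluster.
This does no harm, because we show that $W$ shrinks without referring to cluster sizes.
\end{remark*}

\begin{proof}
Let $W_i$ be the set $W$ after $i$ rounds, with $W_i=\emptyset$ once the loop has ended.

\emph{There are few rounds.}
Condition on the state at the start of a round and on $X$.
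Let $a_1,\dots,a_{2s}$ be the draws that form $A'$, and let $a_0$ be one more draw from $W$, made only for the analysis.
For a fixed $x\in X$, at most one of the $2s+1$ draws is strictly closer to $x$ than all the others.
By symmetry, $a_0$ is such a draw with probability at most $1/(2s+1)$.
For $a_0$ to stay in $W$, this must happen for some $x\in X$.
So $a_0$ stays with probability at most $s/(2s+1)<1/2$.
This probability is the expected fraction of $W$ that stays, and hence
\begin{equation}\label{eq:halving}
\Exp{|W_i|}\leq n/2^i \qquad\text{for all } i\geq 0.
\end{equation}
The expected number of rounds is therefore
\[
\sum_{i\geq 0}\Proba{W_i\neq\emptyset}\leq\sum_{i\geq 0}\min(1,n/2^i)\leq\lceil\log_2 n\rceil+2,
\]
and each round makes at most $3sn$ queries.

\emph{The clusters are small.}
This time, condition on the state at the start of a round and on $A'$.
This fixes the clusters for the updated set $A$, and $X$ is independent of them.
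A vertex $w\in W$ leaves exactly when $X$ misses $C_w^A$.
If $|C_w^A|>K$, we call this a \emph{mistake}; its probability is
\[
\left(1-|C_w^A|/n\right)^s\leq e^{-sK/n}=n^{-2}.
\]
By a union bound and~\eqref{eq:halving}, the probability that a mistake ever occurs is at most $n^{-2}\sum_{i\geq 0}\Exp{|W_i|}\leq 2/n$.
If none occurs, then every vertex has a cluster of size at most $K$ when it leaves $W$, and this cluster can only shrink afterwards.
\qed
\end{proof}

\begin{lemma}\label{lem:pairs}
\textsc{Check-Pairs}$(V,A)$ returns $E$.
If $|C_w^A|\leq K$ for all $w\in V$, it makes at most $n(\Delta+1+\Delta^2K)$ queries.
\end{lemma}

\begin{proof}
By the triangle inequality, every edge belongs to $P$, so the output is $E$.

Charge each pair $\{u,v\}\in P$ to an endpoint $u$ with $\delta(A,u)\leq\delta(A,v)$.
Fix $u$ and a center $a$ nearest to $u$.
Every pair $\{u,v\}$ charged to $u$ satisfies
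\[
\delta(a,v)\leq\delta(a,u)+1=\delta(A,u)+1\leq\delta(A,v)+1.
\]
At most $\Delta+1$ vertices $v$ have $\delta(a,v)\leq 1$.
For any other $v$, let $b$ be the vertex reached after two steps along a shortest path from $a$ to $v$.
Then $\delta(b,v)=\delta(a,v)-2<\delta(A,v)$, that is, $v\in C_b^A$.
There are at most $\Delta^2$ vertices $b$ at distance $2$ from $a$, so at most $\Delta+1+\Delta^2K$ pairs are charged to $u$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Run \textsc{Check-Pairs} on the output of \textsc{Sieve-Centers}.
The result is always $E$, and the second phase never makes more than $n^2/2$ queries.
By Lemmas~\ref{lem:centers} and~\ref{lem:pairs}, the expected total number of queries is at most
\[
O(sn\log n)+n(\Delta+1+\Delta^2K)+\frac{2}{n}\cdot\frac{n^2}{2}
=O\!\left(\Bigl(s+\frac{\Delta^2 n}{s}\Bigr)n\log n+\Delta n\right).
\]
Taking $s=\lceil\Delta\sqrt n\,\rceil$ gives the first bound.
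Taking $s=\lceil\sqrt n\,\rceil$, which does not depend on $\Delta$, gives the second.
\qed
\end{proof}

\end{document}
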